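# Compact lines, skeletons and subspaces of Plichko spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kalenda and Kubiś characterized Valdivia compact lines, all of which have weight at most ℵ₁. We extend their theorem to every weight: a compact line has a retractional skeleton if and only if it is fragmentable and each point of uncountable character is isolated from one side. We also determine the compact lines $K$ for which $C(K)$ is Plichko, has a projectional skeleton, or embeds into a space with either property. It follows that a compact line which is a continuous image of a Valdivia compact is an increasing image of a Valdivia compact line, as Kalenda conjectured. It also follows that $C[0,\omega_2]$ embeds into no Plichko space.

## 1. Introduction

A *compact line* is a nonempty linearly ordered set that is compact in its order topology. For a point $x$ of a compact line $K$, let $\mathrm{cf}^-(x)$ be the cofinality of $(\leftarrow,x)$ and $\mathrm{cf}^+(x)$ the coinitiality of $(x,\to)$. Put
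$$A(K)=\{x\in K:\ \mathrm{cf}^-(x)\text{ and }\mathrm{cf}^+(x)\text{ are infinite, and at least one is uncountable}\}.$$
These are the points of uncountable character that are isolated from neither side.

Let $\widetilde K$ be the compact line obtained by replacing each $p\in A(K)$ by two consecutive points $p^-<p^+$. The natural surjection $\pi:\widetilde K\to K$ is increasing and continuous, and $A(\widetilde K)=\emptyset$.

Put $A^{(0)}=A(K)$, and let $A^{(k+1)}$ be the set of points of $A^{(k)}$ that are limits of $A^{(k)}$ from both sides. Let $n(K)$ be the least $n<\omega$ with $A^{(n)}=\emptyset$, or $\infty$ if there is none. Thus $n(K)-1$ is the *internal order* of $A(K)$ in the sense of [7].

A compact space is *fragmentable* if there is a metric on it, not necessarily related to the topology, such that every nonempty subset has nonempty relatively open subsets of arbitrarily small diameter. Skeletons are defined in Section 2. "Embeds" means "embeds isomorphically", and $w(K)$ is the weight of $K$.

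### Previously known results

* Kalenda and Kubiś [6, Theorems 3.1 and 4.1] characterized Valdivia compact lines. Let $K$ be zero-dimensional and let $X$ be the linear order of its nontrivial clopen final segments. Then $K$ is Valdivia if and only if $|X|\le\aleph_1$, bounded monotone $\omega_1$-sequences converge in $X$, and every map from a stationary subset of $\omega_1$ to $X$ is monotone on a stationary set. The general case is reduced to this one.
* They also showed that $K$ is an increasing image of a Valdivia *line* if and only if $\widetilde K$ is Valdivia [6, Theorem 6.1]. They asked whether this covers every line that is a continuous image of an arbitrary Valdivia compact [6, Question 2]. Kalenda had conjectured this and proved it for scattered lines [5, Conjecture 3.6 and Theorem 3.7].
* Kubiś [9] found a compact line $K$ such that $C(K)$ embeds into a Plichko space but is not Plichko. Kalenda and Kubiś [7] later used internal order to characterize the increasing surjections that have averaging operators, and applied this to projectional skeletons.
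* Kalenda [4] proved that $C[0,\omega_2]$ is not Plichko. Whether it embeds into a Plichko space is asked in the 2024 survey of Hájek and Russo [2, Section 6].
* Smith [13] and Avilés, Martínez-Cervantes, Plebanek and Todorcevic [1] described fragmentable compact lines and showed that they are Radon–Nikodým compacta. In the zero-dimensional case, fragmentability means that the order $X$ above is σ-scattered.

### New results

In all four theorems, $K$ is an arbitrary compact line. We work in ZFC.

**Theorem A.** *$K$ has a retractional skeleton if and only if $K$ is fragmentable and $A(K)=\emptyset$. It is Valdivia if and only if, in addition, $w(K)\le\aleph_1$.*

**Theorem B.** *The following are equivalent.*

1. *$K$ is fragmentable.*
2. *$\widetilde K$ has a retractional skeleton.*
3. *$K$ is a continuous image of a compact space with a retractional skeleton.*
4. *$C(K)$ embeds into a Banach space with a projectional skeleton.*

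**Theorem C.** *The following are equivalent.*

1. *$K$ is fragmentable and $w(K)\le\aleph_1$.*
2. *$\widetilde K$ is Valdivia.*
3. *$K$ is a continuous image of a Valdivia compact.*
4. *$C(K)$ embeds into a Plichko space.*

**Theorem D.** *$C(K)$ has a projectional skeleton if and only if $K$ is fragmentable and $n=n(K)$ is finite. In that case:*

* *$C(K)$ is isomorphic to $C(\widetilde K)$;*
* *$C(K)$ has a $(2n+1)$-skeleton, and has no $\lambda$-skeleton with $\lambda<n+1$.*

*Moreover, $C(K)$ is Plichko if and only if $K$ is fragmentable, $n(K)<\infty$ and $w(K)\le\aleph_1$. This holds if and only if $C(K)$ is isomorphic to $C(L)$ for a Valdivia compact line $L$.*

In weight at most $\aleph_1$, having a retractional skeleton is the same as being Valdivia. So Theorem A extends the characterization in [6] to all weights.

Theorem C answers three questions.

* The implication (3)⇒(2) proves Kalenda's conjecture and answers [6, Question 2].
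* The non-Valdivia lines of [6, Example 3.5] satisfy $\widetilde K=K$. Hence they are not continuous images of Valdivia compacta, which answers the last question of [6].
* By (4)⇒(1), **$C[0,\omega_2]$ embeds into no Plichko space.**

**Credit for methods.** Proposition 2 is a variant of results in [1, 13], and its submodel condition goes back to Ishiu and Moore [3]. We include a short proof but do not claim it as new. Building retractions from elementary submodels follows [8, 10, 11]. The staircase function in Section 5 is a device of Alexandrov, also used in [4, 12]. Internal order as an obstruction to projections, and the projection of norm $2n+1$ in Section 7, come from [7, Lemma 2.7]. Our lower estimate refines the argument of that lemma.

## 2. Preliminaries

Banach spaces are real and compact spaces are Hausdorff. Let $\Gamma$ be an up-directed poset in which every nondecreasing sequence has a supremum. Then every countable subset of $\Gamma$ has an upper bound.

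A *retractional skeleton* on a compact space $L$ is a family $(r_s)_{s\in\Gamma}$ of continuous retractions with metrizable ranges such that:

* $r_sr_t=r_tr_s=r_s$ for $s\le t$;
* $r_{s_n}\to r_t$ pointwise whenever $s_n\nearrow t$;
* $\lim_{s}r_s(x)=x$ for all $x\in L$.

A *projectional skeleton* on a Banach space $X$ is a family $(P_s)_{s\in\Gamma}$ of bounded projections with separable ranges such that:

* $P_sP_t=P_tP_s=P_s$ for $s\le t$;
* $P_tX=\overline{\bigcup_nP_{s_n}X}$ whenever $s_n\nearrow t$;
* $X=\bigcup_sP_sX$.

It is a *$\lambda$-skeleton* if $\|P_s\|\le\lambda$ for all $s$. In that case $P_{s_n}x\to P_tx$ whenever $s_n\nearrow t$. A skeleton is *commutative* if any two of its members commute.

The proofs use only the following cited facts. The first two may be taken as definitions of Valdivia compacta and Plichko spaces.

**(F1)** [11] A compact space is Valdivia if and only if it has a commutative retractional skeleton.

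**(F2)** [10] A Banach space is Plichko if and only if it has a commutative projectional skeleton.

**(F3)** [11] A compact space of weight at most $\aleph_1$ with a retractional skeleton is Valdivia.

**(F4)** [10] Every projectional skeleton has a subfamily which is a $\lambda$-skeleton for some finite $\lambda$.

**(F5)** [10] If $(r_s)$ is a retractional skeleton on $L$, then the operators $f\mapsto f\circ r_s$ form a $1$-skeleton on $C(L)$.

For $a<b$ in a compact line $K$, an *$(a,b)$-step* is a continuous function $K\to[0,1]$ equal to $0$ on $(\leftarrow,a]$ and to $1$ on $[b,\to)$. Steps exist by Urysohn's lemma.

A *model* is a countable elementary submodel $M$ of $H(\theta)$, where $\theta$ is a regular cardinal sufficiently large for the objects under discussion. Objects definable from members of $M$ belong to $M$, and countable members of $M$ are subsets of $M$. When we write $K\in M$, the order is included.

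**Lemma 1.** *Let $(P_s)_{s\in\Gamma}$ be a $\lambda$-skeleton on $X$, and let $M$ be a model containing $X$ and the skeleton. Then some member $P_M$ of the skeleton has range $\overline{X\cap M}$ and satisfies $P_sP_M=P_s$ for all $s\in\Gamma\cap M$.*

*Proof.* The countable directed set $\Gamma\cap M$ has a nondecreasing cofinal sequence. Let $t$ be its supremum and put $P_M=P_t$. For $s\in\Gamma\cap M$, the model contains a countable dense subset of $P_sX$. Conversely, every $x\in X\cap M$ belongs to $P_sX$ for some $s\in\Gamma\cap M$. Hence $P_tX=\overline{X\cap M}$. ∎

## 3. Fragmentability and holes

Let $K\in M$. A *hole* of $M$ is an interval $[a,b]\subseteq K$ with
$$a<b,\qquad [a,b]\cap M=\emptyset,\qquad a,b\in\overline{K\cap M}.$$
Thus $a$ is the supremum of the points of $K\cap M$ below it, and $b$ is the infimum of those above it.

**Proposition 2.** *For a compact line $K$ and any sufficiently large regular $\theta$, the following are equivalent.*

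(a) *$K$ is fragmentable.*

(b) *There are closed scattered sets $S_0\subseteq S_1\subseteq\cdots$ in $K$ whose union meets every interval $[c,d]$ with $c<d$.*

(c) *There is $e\in H(\theta)$ such that no model containing $K$ and $e$ has a hole.*

*If these hold and $K$ contains no strictly monotone $\omega_2$-sequence, then $w(K)\le\aleph_1$.*

*Proof.* **(a)⇒(c).** Let $e=\rho$ be a fragmenting metric. Suppose that a model $M\ni K,\rho$ has a hole $[a,b]$. Fix a rational $\varepsilon$ with $0<\varepsilon<\rho(a,b)$.

By removing small relatively open sets successively, we obtain a decreasing sequence $(F_\xi)_{\xi\le\gamma}$ of closed sets, with intersections taken at limit stages, such that
$$F_0=K,\qquad F_\gamma=\emptyset,\qquad \operatorname{diam}_\rho(F_\xi\setminus F_{\xi+1})<\varepsilon.$$
We may take this sequence in $M$.

By compactness there is a largest $\xi$ with $F_\xi\cap[a,b]\ne\emptyset$. The closed set $F_{\xi+1}$ misses $[a,b]$, so it misses some $[y,z]\supseteq[a,b]$ with $y,z\in M$. Then $\xi$ is the largest index for which $F_\xi$ meets $[y,z]$. Hence $F_\xi\in M$.

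For each $u\in K\cap M$ below $a$, the point $\min(F_\xi\cap[u,\to))$ belongs to $M$ and is at most $b$. It therefore lies in $[u,a)$. It follows that $a\in F_\xi$, and symmetrically $b\in F_\xi$. Thus $a,b\in F_\xi\setminus F_{\xi+1}$, contradicting $\rho(a,b)>\varepsilon$.

**(c)⇒(b).** Enumerate the Skolem terms of $H(\theta)$ as $(h_i)_{i<\omega}$. For finite $B\subseteq H(\theta)$, let $H_n(B)$ be the finite set of values of $h_0,\dots,h_n$ at tuples from $B$.

Put $S_0=\{\min K,\max K\}$. A *gap* of a closed set $S\supseteq S_0$ is a nonempty interval $(u,v)$ disjoint from $S$ with $u,v\in S$. The gaps partition $K\setminus S$.

Suppose $S_0\subseteq\dots\subseteq S_n$ have been defined. Let $J$ be a gap of $S_n$, and for $i\le n$ let $(u_i,v_i)$ be the gap of $S_i$ containing $J$. Let $T_J$ be the union of:

* a well-ordered cofinal subset of $J$ that is closed in $J$;
* a reversely well-ordered coinitial subset of $J$ that is closed in $J$;
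* the finite set $J\cap H_n(\{K,e,u_0,v_0,\dots,u_n,v_n\})$.

Put $S_{n+1}=S_n\cup\bigcup_JT_J$. This set is closed, since its complement is $\bigcup_J(J\setminus T_J)$. It is scattered, since a nonempty subset either lies in $S_n$ or has a nonempty relatively open part inside one of the scattered sets $T_J$.

Suppose that $[c,d]$, with $c<d$, misses every $S_n$. Let $(u_n,v_n)$ be the gap of $S_n$ containing it. By construction,
$$u_n<u_{n+1}<c<d<v_{n+1}<v_n.$$
Put $a=\sup u_n$ and $b=\inf v_n$. Let $M$ be the Skolem hull of $\{K,e\}\cup\{u_n,v_n:n<\omega\}$.

A point of $M\cap[a,b]$ would belong to $H_n(\{K,e,u_0,v_0,\dots,u_n,v_n\})$ for some $n$, and hence to $S_{n+1}$. This is impossible because $[a,b]\subseteq(u_{n+1},v_{n+1})$. So $[a,b]$ is a hole of $M$, contrary to (c).

**(b)⇒(a).** For $x<y$ put $\rho(x,y)=2^{-n}$, where $n$ is least with $S_n\cap[x,y]\neq\emptyset$. For $x<y<z$ we have $\rho(x,z)=\max\{\rho(x,y),\rho(y,z)\}$, so this defines a metric. A nonempty set contained in $S_n$ has an isolated point. Any other nonempty set meets an open interval disjoint from $S_n$, and such an interval has diameter less than $2^{-n}$.

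**The weight.** Suppose that $K$ has no strictly monotone $\omega_2$-sequence. Then each $T_J$ has size at most $\aleph_1$. A gap is determined by its left endpoint, so $|S_n|\le\aleph_1$ by induction.

Let $Q$ consist of the points of $\bigcup_nS_n$ and their immediate neighbours. Every $[c,d]$ with $c<d$ contains two points of $Q$. Indeed, it contains either two consecutive points, which are then both in $Q$, or two disjoint nondegenerate closed intervals. Choosing one step for each pair from $Q$ gives at most $\aleph_1$ continuous functions separating the points of $K$. Hence $w(K)\le\aleph_1$. ∎

**Lemma 3.** *If $K$ is fragmentable, so is $\widetilde K$. If also $w(K)\le\aleph_1$, then $w(\widetilde K)\le\aleph_1$.*

*Proof.* Take sets $S_n$ as in Proposition 2(b). We claim that $A(K)\subseteq\bigcup_nS_n$. Suppose $p\notin\bigcup_nS_n$ and, say, $\mathrm{cf}^-(p)$ is uncountable. Each $S_n$ misses some $[c_n,p]$ with $c_n<p$. Then $c=\sup c_n<p$, and $[c,p]$ misses every $S_n$, a contradiction.

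The sets $\pi^{-1}(S_n)$ are closed, and they are scattered because $\pi$ has finite fibres. The image of a nondegenerate closed interval of $\widetilde K$ is either a nondegenerate closed interval or a single point of $A(K)$. Hence these sets witness (b) for $\widetilde K$.

If $w(K)\le\aleph_1$, then $K$ has no strictly monotone $\omega_2$-sequence, and so neither has $\widetilde K$. Apply the last assertion of Proposition 2. ∎

## 4. Constructing retractions

**Proposition 4.** *Let $L$ be a fragmentable compact line with $A(L)=\emptyset$. Fix a finite set of parameters that includes $L$ and an element $e$ as in Proposition 2(c). Let $\Gamma$ be the set of models containing these parameters, ordered by inclusion. Then $L$ has a retractional skeleton $(r_M)_{M\in\Gamma}$ such that*
$$r_M(L)\subseteq\overline{L\cap M},\qquad f\circ r_M=f\quad\text{for all }f\in C(L)\cap M. \tag{1}$$

*Proof.* Let $G$ be the set of points of countable character. A nonempty open set contains either an isolated point or an infinite closed interval. In the second case it contains the limit of a strictly monotone sequence, and this limit is in $G$ because $A(L)=\emptyset$. So $G$ is dense.

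For $M\in\Gamma$, put $L_M=\overline{G\cap M}$ and define
$$q_M:L\to\mathbb R^{C(L)\cap M},\qquad q_M(x)=(f(x))_{f\in C(L)\cap M}.$$
The preimage of a basic open set with rational endpoints belongs to $M$. If it is nonempty, it meets $G\cap M$. By compactness, $q_M(L_M)=q_M(L)$.

We claim that $q_M$ is injective on $L_M$. Let $x<y$ be points of $L_M$. It suffices to find two points of $M$ in $[x,y]$, since a step belonging to $M$ then separates $x$ from $y$. There is at least one point $m\in M\cap[x,y]$, because $M$ has no hole. Suppose it is the only one.

If $m<y$, then $\mathrm{cf}^+(m)$ is uncountable. Otherwise $M$ would contain a countable coinitial subset of $(m,\to)$, and hence a point of $(m,y]$. Similarly, if $x<m$, then $\mathrm{cf}^-(m)$ is uncountable.

Since $A(L)=\emptyset$, we cannot have $x<m<y$. By symmetry assume $m=x$. Then $\mathrm{cf}^+(x)$ is uncountable, so $x\notin G$ and $x$ is isolated from the left. Such a point is not in the closure of any countable subset of $G$. This contradicts $x\in L_M$ and proves the claim.

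Therefore $L_M$ is metrizable, and
$$r_M=(q_M|_{L_M})^{-1}\circ q_M$$
is a continuous retraction onto $L_M$ satisfying (1). We verify the skeleton axioms.

* Let $M\subseteq N$. Then $L_M\subseteq L_N$ gives $r_Nr_M=r_M$, and $q_Mr_N=q_M$ gives $r_Mr_N=r_M$.
* Let $M$ be the union of a nondecreasing sequence $(M_n)$ in $\Gamma$. Then $M\in\Gamma$ and $r_{M_n}(x)\in L_M$. By (1), $q_M(r_{M_n}(x))\to q_M(x)$. Hence $r_{M_n}(x)\to r_M(x)$.
* For every $f\in C(L)$ we have $f(r_M(x))=f(x)$ as soon as $f\in M$. Hence $r_M(x)\to x$. ∎

## 5. An embedding forces fragmentability

**Proposition 5.** *Let $K$ be a compact line. If $C(K)$ embeds into a Banach space with a projectional skeleton, then $K$ is fragmentable.*

*Proof.* Let $T:C(K)\to X$ satisfy $\|f\|\le\|Tf\|\le C\|f\|$. By (F4), let $(P_s)_{s\in\Gamma}$ be a $\lambda$-skeleton on $X$. Put
$$B=\{P_s^*x^*:\ s\in\Gamma,\ \|x^*\|\le1\}.$$
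Every $d\in B$ has norm at most $\lambda$, and $\|x\|\le\sup_{d\in B}|d(x)|$ for all $x\in X$.

Let $M$ be a model containing all these objects. By Proposition 2, it suffices to show that $M$ has no hole. Suppose that $[a,b]$ is one.

Let $f$ be an $(a,b)$-step. By Lemma 1, choose $w\in X\cap M$ with $\|P_MTf-w\|<1/(4\lambda)$. Every $d\in B\cap M$ has the form $P_s^*x^*$ with $s\in M$, so $d\circ P_M=d$. Consequently
$$|d(Tf-w)|<\tfrac14\qquad\text{for all }d\in B\cap M. \tag{2}$$

Call a pair $u<v$ in $K$ *good* if for every $d\in B$ there is a $(u,v)$-step $g$ with $|d(Tg-w)|<\frac14$. The set of good pairs belongs to $M$.

*Step 1. If $u,v\in K\cap M$ and $u<a<b<v$, then the pair $u<v$ is good.*

Otherwise, by elementarity, some $d\in B\cap M$ witnesses that the pair is not good. This contradicts (2), since $f$ is a $(u,v)$-step.

*Step 2. For each $u\in K\cap M$ below $a$, there is $v\in M\cap(u,a)$ such that the pair $u<v$ is good.*

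Let $V$ be the set of all $v>u$ for which the pair $u<v$ is good. Then $V\in M$, and Step 1 gives $\inf V\le b$. Since $\inf V\in M$, we get $\inf V<a$. Choose $y\in K\cap M$ with $\inf V<y<a$. By elementarity, $V\cap M$ has an element below $y$.

*Step 3. The contradiction.*

By Step 2, there is a sequence $\min K=u_0<u_1<\cdots$ all of whose consecutive pairs are good. Fix an integer $N>2\lambda C$. For $1\le j\le2N$, fix a $(u_{j-1},u_j)$-step $f_j$. Put $\sigma_j=1$ for $j\le N$ and $\sigma_j=-1$ for $j>N$, and set
$$z=\sum_{j=1}^{2N}\sigma_jf_j.$$
Then $z(u_N)=N$, so $\|Tz\|\ge N$.

Given $d\in B$, choose $(u_{j-1},u_j)$-steps $g_j$ with $|d(Tg_j-w)|<\frac14$. The function $f_j-g_j$ has norm at most $1$ and vanishes outside $(u_{j-1},u_j)$. These intervals are disjoint, so $\|z-\sum_j\sigma_jg_j\|\le1$. Since $\sum_j\sigma_j=0$,
$$|d(Tz)|\le\lambda C+\Big|\sum_{j=1}^{2N}\sigma_j\,d(Tg_j-w)\Big|\le\lambda C+\frac N2.$$
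Taking the supremum over $d\in B$ gives $N\le\lambda C+N/2$, contrary to the choice of $N$. ∎

## 6. Long sequences in Plichko spaces

The next result holds in every Plichko space. It is the only place where commutativity is exploited.

**Theorem 6.** *Let $(x_\alpha)_{\alpha<\omega_2}$ be a family in a Plichko space $X$. Suppose that $(x_{\alpha_n})_{n<\omega}$ is weakly Cauchy whenever $\alpha_0<\alpha_1<\cdots$. Then $(x_\alpha)_{\alpha<\omega_2}$ converges weakly in $X$.*

*Proof.* By (F2) and (F4), fix a commutative $\lambda$-skeleton $(P_s)_{s\in\Gamma}$ on $X$.

*Step 1. Finding the candidate limit.*

Let $x^*\in X^*$. For each $k\ge1$, the function $\alpha\mapsto x^*(x_\alpha)$ has oscillation at most $1/k$ on some tail of $\omega_2$. Otherwise we could find an increasing sequence of indices along which it is not Cauchy. Intersecting these tails shows that the function is eventually constant.

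Countably many functionals separate the points of the separable space $P_sX$. Composing them with $P_s$, we see that $P_sx_\alpha$ is eventually constant. Call its eventual value $y_s$. Then $P_sy_t=y_s$ for $s\le t$.

If $s_n\nearrow t$, then $y_{s_n}=P_{s_n}y_t\to y_t$. Hence the net $(y_s)$ is norm Cauchy: otherwise there would be $\varepsilon>0$ and an increasing sequence $(s_n)$ with $\|y_{s_{n+1}}-y_{s_n}\|\ge\varepsilon$ for all $n$. The limit $y$ of the net satisfies $P_sy=y_s$ for all $s$.

Replacing $x_\alpha$ by $x_\alpha-y$, we may assume that
$$\text{for each }s\in\Gamma,\quad P_sx_\alpha=0\ \text{ for all sufficiently large }\alpha. \tag{3}$$
We show that $x_\alpha\to0$ weakly.

*Step 2. For every $\beta<\omega_2$ there is $\eta\in(\beta,\omega_2)$ such that, for every $t\in\Gamma$, some $\alpha\in(\beta,\eta)$ satisfies $P_tx_\alpha=0$.*

Choose $s_\xi\in\Gamma$ and $\alpha_\xi\in(\beta,\omega_2)$ by recursion on $\xi<\omega_1$. First take $s_\xi$ so that $P_{s_\xi}X$ contains the countably many vectors $x_{\alpha_\zeta}$, $\zeta<\xi$. Then use (3) to take $\alpha_\xi$ with $P_{s_\xi}x_{\alpha_\xi}=0$. Let $\eta<\omega_2$ exceed every $\alpha_\xi$.

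Let $t\in\Gamma$. Since $P_tX$ is separable, there is $\xi<\omega_1$ such that
$$P_tx_{\alpha_\xi}\in\overline{\{P_tx_{\alpha_\zeta}:\zeta<\xi\}}.$$
By commutativity, $P_{s_\xi}$ fixes every vector of the set on the right. Hence
$$P_tx_{\alpha_\xi}=P_{s_\xi}P_tx_{\alpha_\xi}=P_tP_{s_\xi}x_{\alpha_\xi}=0.$$

*Step 3. Conclusion.*

Let $x^*\in X^*$, and suppose $x^*(x_\alpha)=\ell$ for all $\alpha\ge\eta_0$. Obtain $\eta_{n+1}$ by applying Step 2 to $\beta=\eta_n$. Choose $t$ with $x_{\eta_n}\in P_tX$ for all $n$. Then choose $\gamma_n\in(\eta_n,\eta_{n+1})$ with $P_tx_{\gamma_n}=0$.

Along the indices $\eta_0<\gamma_0<\eta_1<\gamma_1<\cdots$, the functional $P_t^*x^*$ takes the values $\ell,0,\ell,0,\dots$. By hypothesis this sequence converges, so $\ell=0$. ∎

**Corollary 7.** *If a compact line $K$ contains a strictly monotone $\omega_2$-sequence, then $C(K)$ embeds into no Plichko space.*

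*Proof.* By symmetry, let $(u_\alpha)_{\alpha<\omega_2}$ be strictly increasing, with supremum $p$. Let $f_\alpha$ be a $(u_\alpha,u_{\alpha+1})$-step. Then $1\ge f_\alpha\ge f_\beta\ge0$ for $\alpha<\beta$. By dominated convergence, $(f_{\alpha_n})$ is weakly Cauchy for every increasing sequence of indices.

Closed subspaces are weakly closed. So if $C(K)$ embedded into a Plichko space, Theorem 6 would show that $(f_\alpha)$ converges weakly in $C(K)$. But its pointwise limit is $1_{[p,\to)}$, which is discontinuous. ∎

## 7. Skeletons on $C(K)$ itself

**Proposition 8.** *If $C(K)$ has a $\lambda$-skeleton and $A^{(k)}\ne\emptyset$, then $\lambda\ge k+2$.*

*Proof.* Take a model $M$ containing $K$ and the skeleton. Let $P=P_M$ be the projection onto $\overline{C(K)\cap M}$ from Lemma 1. Fix $\varepsilon>0$.

For $p\in A(K)\cap M$, define $g_p$ as follows. If $\mathrm{cf}^-(p)$ is uncountable, choose $a<p$ with $[a,p)\cap M=\emptyset$ and let $g_p$ be an $(a,p)$-step. Otherwise $\mathrm{cf}^+(p)$ is uncountable; choose $b>p$ with $(p,b]\cap M=\emptyset$ and let $g_p$ be a $(p,b)$-step. In both cases $g_p=0$ on $M\cap(\leftarrow,p)$ and $g_p=1$ on $M\cap(p,\to)$. We need two properties.

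(i) *If $\varphi\in C(K)\cap M$ equals $1$ near $p$, then $g_p(1-\varphi)\in M$.*

Indeed, $\varphi=1$ on some $[y,z]$ with $y<p<z$ and $y,z\in M$. Hence $g_p(1-\varphi)=1_{(p,\to)}(1-\varphi)$, which is definable from $K$, $p$ and $\varphi$.

(ii) *If $U\in M$ is an open neighbourhood of $p$, there are a sign $\sigma$ and an interval $I\subseteq U$, of the form $(y,p)$ or $(p,z)$ with $y<p<z$ in $M$, such that*
$$\sigma\,(g_p-Pg_p)>\tfrac12-\varepsilon\quad\text{on }I\cap M.$$

Indeed, $Pg_p$ is a uniform limit of functions in $M$. So there are $y<p<z$ in $M$ with $(y,z)\subseteq U$ and $|Pg_p-Pg_p(p)|<\varepsilon$ on $(y,z)$. If $Pg_p(p)\le\frac12$, take $\sigma=1$ and $I=(p,z)$. Otherwise take $\sigma=-1$ and $I=(y,p)$.

Now put $I_{-1}=K$. For $i=0,\dots,k$, choose
$$p_i\in A^{(k-i)}\cap I_{i-1}\cap M,$$
and obtain $\sigma_i$ and $I_i$ from (ii) with $p=p_i$ and $U=I_{i-1}$. For $i<k$ the construction can continue, because $p_i$ is a two-sided limit of $A^{(k-i-1)}$ and $I_i\in M$. Finally choose $x\in I_k\cap M$; the interval $I_k$ is nonempty because $p_k\in A(K)$.

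The points $p_0,\dots,p_k,x$ are distinct. Choose $[0,1]$-valued functions $\varphi_0,\dots,\varphi_k,\varphi\in C(K)\cap M$ with pairwise disjoint supports, such that $\varphi_i=1$ near $p_i$ and $\varphi(x)=1$. Put
$$h=\sum_{i=0}^k\sigma_i\big(g_{p_i}-\tfrac12\big)\varphi_i-\tfrac12\varphi.$$
Then $\|h\|=\frac12$ and $h(x)=-\frac12$. By (i), $h-\sum_i\sigma_ig_{p_i}$ lies in the range of $P$. Hence $h-Ph=\sum_i\sigma_i(g_{p_i}-Pg_{p_i})$. Evaluating at $x$ gives
$$\frac\lambda2\ge-Ph(x)\ge\frac12+(k+1)\Big(\frac12-\varepsilon\Big).$$
Let $\varepsilon\to0$. ∎

**Proposition 9.** *If $K$ is fragmentable and $n=n(K)<\infty$, then $C(K)$ has a $(2n+1)$-skeleton and is isomorphic to $C(\widetilde K)$.*

*Proof.* We use the following observation twice.

(O) *The oscillations of a continuous function on pairwise disjoint intervals of a compact line form a $c_0$-family.*

Indeed, any infinite family of disjoint nonempty intervals contains a monotone sequence of intervals, and such a sequence converges to a point.

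Write $L=\widetilde K$ and $A=A(K)$. Identify $C(K)$ with a subspace of $C(L)$ through $\pi$. By (O), the formula
$$jf=\big(f(p^+)-f(p^-)\big)_{p\in A}$$
defines an operator $j:C(L)\to c_0(A)$. It has norm at most $2$ and kernel $C(K)$.

*A right inverse of $j$.* Fix $k<n$ and put $A_k=A^{(k)}\setminus A^{(k+1)}$. Choose a point $c(E)$ in each maximal convex subset $E$ of $K\setminus A^{(k)}$. Each $p\in A_k$ is a two-sided limit of $K$ but not of $A^{(k)}$, so it is the infimum or the supremum of such a set $E_p$. Let $J_p$ be the open interval between $p$ and $c(E_p)$. The intervals $J_p$ are infinite, and the sets $\{p\}\cup J_p$, $p\in A_k$, are pairwise disjoint.

Choose a continuous $\psi_p:K\to[0,1]$ with $\psi_p(p)=1$ that vanishes at $c(E_p)$ and at all points beyond it, as seen from $p$. Put
$$h_p=\begin{cases}(\psi_p\circ\pi)\,1_{[p^+,\to)}&\text{if }c(E_p)>p,\\ -(\psi_p\circ\pi)\,1_{(\leftarrow,p^-]}&\text{if }c(E_p)<p.\end{cases}$$
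Then $h_p\in C(L)$, $\|h_p\|=1$, and $jh_p$ is the $p$-th unit vector of $c_0(A)$. Also $h_p$ vanishes outside $\pi^{-1}(\{p\}\cup J_p)$. So at each point of $L$, at most $n$ of the functions $h_p$, $p\in A$, are nonzero.

Thus $Ut=\sum_pt_ph_p$ defines an operator $U:c_0(A)\to C(L)$ with $\|U\|\le n$ and $jU=\mathrm{id}$. Therefore $R=\mathrm{id}-Uj$ is a projection of $C(L)$ onto $C(K)$, with
$$\|R\|\le2n+1,\qquad \ker R=\overline{\operatorname{span}}\{h_p:p\in A\}\cong c_0(A).$$

*The skeleton.* By Lemma 3, we may apply Proposition 4 to $L$, including $(h_p)_{p\in A}$ among the parameters. By (F5), the operators $Q_Mf=f\circ r_M$ form a $1$-skeleton on $C(L)$.

If $p\in A\cap M$, then $Q_Mh_p=h_p$ by (1). Suppose $p\in A\setminus M$. For $x\in L\cap M$, the finite set $\{q\in A:h_q(x)\ne0\}$ is contained in $M$, so $h_p(x)=0$. By (1), $Q_Mh_p=0$.

Hence $Q_M$ leaves $\ker R$ invariant, that is, $RQ_MR=RQ_M$. Put $V_M=RQ_M|_{C(K)}$. Then
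$$V_MV_N=RQ_MQ_N|_{C(K)}.$$
So the $V_M$ are projections, and $V_MV_N=V_NV_M=V_M$ for $M\subseteq N$. They have separable ranges and norm at most $2n+1$. Each $f\in C(K)$ is fixed by some $Q_M$, and hence by $V_M$. If $M_i\nearrow M$, then $V_{M_i}f\to V_Mf$ for all $f$. Thus $(V_M)$ is a $(2n+1)$-skeleton on $C(K)$.

*The isomorphism.* We may assume $A\ne\emptyset$. Put $\kappa=\max\{|A|,\aleph_0\}$. Then $K$ contains $\kappa$ pairwise disjoint open intervals $W_i$, each having two distinct points $a_i,b_i$. If $A$ is infinite, use the intervals $J_p$, $p\in A_k$, for some $k$ with $|A_k|=|A|$. If $A$ is finite, use a strictly monotone sequence in the infinite line $K$.

Choose continuous $e_i:K\to[0,1]$ vanishing outside $W_i$, with $e_i(a_i)=0$ and $e_i(b_i)=1$. By (O), the map
$$f\mapsto\sum_i\big(f(b_i)-f(a_i)\big)e_i$$
is a bounded projection of $C(K)$ onto a copy of $c_0(\kappa)$. Since $c_0(\kappa)\cong c_0(\kappa)\oplus c_0(A)$, we obtain
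$$C(K)\cong C(K)\oplus c_0(A)\cong C(L).\qquad∎$$

## 8. Proofs of the main theorems

**Theorem B.** (1)⇒(2) follows from Lemma 3 and Proposition 4. For (2)⇒(3), use $\pi$. For (3)⇒(4), a continuous surjection $L\to K$ embeds $C(K)$ into $C(L)$, and (F5) applies. (4)⇒(1) is Proposition 5. ∎

**Theorem C.** Assume (1). By Theorem B and Lemma 3, $\widetilde K$ has a retractional skeleton and weight at most $\aleph_1$. So it is Valdivia by (F3), which is (2). For (2)⇒(3), use $\pi$. (3)⇒(4) follows from (F1), (F5) and (F2).

Assume (4). Then $K$ is fragmentable by Proposition 5, and has no strictly monotone $\omega_2$-sequence by Corollary 7. Proposition 2 gives $w(K)\le\aleph_1$. ∎

**Theorem A.** If $K$ is fragmentable and $A(K)=\emptyset$, Proposition 4 gives a retractional skeleton. Conversely, a retractional skeleton on $K$ gives a $1$-skeleton on $C(K)$. Then $K$ is fragmentable by Proposition 5, and $A(K)=\emptyset$ by Proposition 8 with $k=0$. The assertion about Valdivia compacta follows from (F1), (F3) and Theorem C. ∎

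**Theorem D.** Suppose $C(K)$ has a projectional skeleton. Then $K$ is fragmentable by Proposition 5. Proposition 8, together with the trivial bound $\lambda\ge1$, shows that every $\lambda$-skeleton satisfies $\lambda\ge n(K)+1$. By (F4), $n(K)$ is finite. Proposition 9 gives the converse, the upper estimate and the isomorphism.

If $C(K)$ is Plichko, then $K$ is fragmentable and $n(K)<\infty$ by the above, and $w(K)\le\aleph_1$ by Theorem C. If these three conditions hold, then $\widetilde K$ is Valdivia and $C(K)\cong C(\widetilde K)$. Finally, any space isomorphic to $C(L)$ with $L$ Valdivia is Plichko, by (F1), (F5) and (F2). ∎
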